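\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\red}{\mathrm{r}}
\newcommand{\rar}{\rightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Special fibers of almost complete intersections]{Special fibers and reduction numbers of almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13H10, 13H15, 13D40.}

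\begin{abstract}
\noindent
Let $I$ be an $\m$-primary almost complete intersection in a Cohen--Macaulay local ring, with a minimal reduction $Q$ such that $I^2/QI$ has length one. Ghezzi, Goto, Hong and Vasconcelos proved that the special fiber of $I$ is Cohen--Macaulay, and they computed its multiplicity and the reduction number of $I$. We give an elementary proof of their theorem in two parts: (i) a colon computation shows that the special fiber of $I$ is torsion-free over that of $Q$; (ii) Gauss's lemma shows that it is then free. The theorem on the depth of the associated graded ring, on which the earlier arguments rest, is not used, and for these ideals it becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(\RR,\m)$ be a Cohen--Macaulay local ring of dimension $d\geq 1$ whose residue field $k$ is infinite, and let $I$ be an $\m$-primary ideal. We write $\lambda$ for length and $\nu$ for minimal number of generators. The growth of $\nu(I^n)$ is recorded by the {\em special fiber}
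\[ \F(I)=\bigoplus_{n\geq 0} I^n/\m I^n, \]
a graded $k$-algebra of dimension $d$ whose multiplicity is denoted by $f_0(I)$. The growth of $\lambda(\RR/I^n)$ is recorded by the Hilbert coefficients:
\[ \lambda(\RR/I^{n+1})=\rme_0(I)\binom{n+d}{d}-\rme_1(I)\binom{n+d-1}{d-1}+\cdots, \qquad n\gg 0. \]
For a minimal reduction $Q$ of $I$, let $\red_Q(I)$ be the least $n\geq 0$ with $I^{n+1}=QI^n$. The {\em reduction number} $\red(I)$ is the minimum of these integers as $Q$ varies. We call $I$ an {\em almost complete intersection} if $\nu(I)=d+1$.

\medskip

The ideals with $\lambda(I^2/QI)=1$ are usually studied through the following result. For $I=\m$ it is Sally's conjecture, proved by Rossi and Valla \cite{RV96} and by Wang \cite{Wang}.

\begin{Theorem}\label{depththm}{\rm (\cite[Corollary 3.11]{CPVP}; see also \cite{Rossi})}
If $\lambda(I^2/QI)=1$ for a minimal reduction $Q$ of $I$, then $\depth \gr_I(\RR)\geq d-1$.
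\end{Theorem}

\noindent
Our purpose is to prove, without Theorem~\ref{depththm}, the following result of Ghezzi, Goto, Hong and Vasconcelos \cite[Theorem 3.7]{GGHV}.

\medskip

\noindent{\bf Theorem \ref{main}.} {\it With $\RR$ as above, suppose that the $\m$-primary ideal $I$ is an almost complete intersection and has a minimal reduction $Q$ with $\lambda(I^2/QI)=1$. Then
\begin{enumerate}
\item[{\rm (1)}] $\F(I)$ is Cohen--Macaulay;
\item[{\rm (2)}] $f_0(I)=\red(I)+1=\rme_1(I)-\rme_0(I)+\lambda(\RR/I)+2$.
\end{enumerate}}

\medskip

The proof in \cite{GGHV} deduces from Theorem~\ref{depththm} that the Sally module of $I$ is Cohen--Macaulay, and carries this over to $\F(I)$ by comparing multiplicities. It also calls on theorems of Eakin and Sathaye, of Trung and of Vasconcelos. Two other routes to (1) can be found in the literature. Heinzer and Kim \cite{HK} proved that $\F(I)$ is Cohen--Macaulay if $\nu(I)=d+1$ and $\depth\gr_I(\RR)\geq d-1$. Jayanthan, Puthenpurakal and Verma \cite[Section 3]{JPV} proved, by induction on $d$, that when $\lambda(I^2/QI)=1$ the ring $\F(I)$ is Cohen--Macaulay exactly if $\m I^2=\m QI$. Both routes again pass through Theorem~\ref{depththm}, whose proof uses superficial elements, descent to dimension two and the Ratliff--Rush filtration.

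\medskip

The point of this note is that no depth estimate is needed. The ring $\F(I)$ is generated by one integral element over the polynomial ring $\F(Q)$. Such an algebra is free as soon as it is torsion-free, and the absence of torsion can be checked by hand. Both formulas in (2) are then read off from a basis. Apart from Gauss's lemma and Nakayama's lemma, we use only the three textbook facts listed at the start of Section 2.

\medskip

Several ingredients have precedents. The closest is \cite[Theorem 2.5]{CPV}, where Corso, Polini and Vasconcelos show that $\F(I)$ is unmixed whenever their upper bound for $f_0(I)$ is attained. They use the associated primes of the Sally module \cite[Proposition 2.2]{Vas}, and Proposition~\ref{torsion} is a direct form of that idea. The equality $\m I^2=\m QI$ is in \cite[Corollary 3.4]{GGHV}, where its proof relies on Theorem~\ref{depththm}. We obtain it from Valla's length formula \cite{Valla} and a general change of generators in the spirit of \cite{ES}. The ideal $Q+\m I$ occurs in the proof of \cite[Theorem 3.7]{GGHV}. Unique factorization is used in \cite[Corollary 3.6]{GGHV} and \cite[Section 4]{JPV} to show that $\F(I)$ is a hypersurface once it is known to be Cohen--Macaulay. Here it supplies the Cohen--Macaulay property itself.

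\medskip

Section 2 treats torsion in the special fiber, with no restriction on $\nu(I)$. Section 3 proves the theorem, and then recovers Theorem~\ref{depththm} for almost complete intersections (Corollary~\ref{sally}).

\section{Torsion in the special fiber}

\noindent
We keep the assumptions of the first paragraph of the Introduction. A reduction of $I$ is minimal if and only if it can be generated by $d$ elements. For such a reduction $Q=(x_1,\ldots,x_d)$ we use the following facts.
\begin{enumerate}
\item[{\rm (a)}] The $x_i$ are part of a minimal generating set of $I$. The map $\F(Q)\rar\F(I)$ is injective, and $\F(I)$ is a finite module over the polynomial ring $\A=\F(Q)=k[T_1,\ldots,T_d]$ (\cite[Sections 8.2, 8.3]{SH}).
\item[{\rm (b)}] $\lambda(\RR/Q)=\rme_0(I)$ (\cite[Chapter 11]{SH}).
\item[{\rm (c)}] $\gr_Q(\RR)=(\RR/Q)[T_1,\ldots,T_d]$, since the $x_i$ form a regular sequence (\cite[Theorem 1.1.8]{BH}).
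\end{enumerate}
We begin with two standard consequences of (c).

\begin{Proposition}\label{param}
Let $J$ be an ideal with $Q\subset J\subset\m$, and let $n,s\geq 0$.
\begin{enumerate}
\item[{\rm (1)}] $\displaystyle \lambda(\RR/JQ^n)=\rme_0(I)\binom{n+d-1}{d}+\lambda(\RR/J)\binom{n+d-1}{d-1}$.
\item[{\rm (2)}] If $q\in Q^s\setminus \m Q^s$ and $u\in \RR$ satisfy $qu\in JQ^{n+s}$, then $u\in JQ^n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By (c) we have $\bigoplus_n Q^n/JQ^n=(\RR/J)[T_1,\ldots,T_d]$. Hence the two summands in (1) are $\lambda(\RR/Q^n)$ and $\lambda(Q^n/JQ^n)$.

A composition series of $\RR/J$ gives a filtration of $(\RR/J)[T_1,\ldots,T_d]$ whose factors are copies of $\A$. The class of $q$ in degree $s$ acts injectively on each factor, so it is a nonzerodivisor on $(\RR/J)[T_1,\ldots,T_d]$. The same holds with $Q$ in place of $J$, that is, on $\gr_Q(\RR)$. Thus $qu\in Q^{n+s}$ first gives $u\in Q^n$, and then $qu\in JQ^{n+s}$ gives $u\in JQ^n$.
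\end{proof}

Taking $J=I$ and $n=1$ in (1) yields Valla's formula
\begin{equation}\label{valla}
\lambda(I^2/QI)=\rme_0(I)+d\,\lambda(\RR/I)-\lambda(\RR/I^2).
\end{equation}
In particular, $\lambda(I^2/QI)$ is the same for all minimal reductions $Q$.

\begin{Proposition}\label{torsion}
Suppose that $\m I^2=\m QI$, and set $J=Q+\m I$. Then
\begin{enumerate}
\item[{\rm (1)}] $[\F(I)/\A]_{n+1}=I^{n+1}/JQ^n$ for all $n\geq 0$;
\item[{\rm (2)}] $\F(I)$ is a torsion-free $\A$-module.
\end{enumerate}
\end{Proposition}

\begin{proof}
By induction, $\m I^{n+1}=\m IQ^n$ for all $n\geq 0$. Therefore
\[ Q^{n+1}+\m I^{n+1}=JQ^n, \]
which is (1).

For (2) it is enough to consider homogeneous elements, and in degree zero there is nothing to prove. Suppose that the class of $q\in Q^s\setminus\m Q^s$ annihilates the class $\overline{u}$ of $u\in I^{n+1}$. Then
\[ qu\in \m I^{n+s+1}\subset JQ^{n+s}, \]
so $u\in JQ^n$ by Proposition~\ref{param}(2). By (1), $\overline{u}$ lies in $\A$. As $\A$ is a domain, $\overline{u}=0$.
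\end{proof}

\section{Almost complete intersections}

\noindent
In this section $\nu(I)=d+1$, so by (a) we may write $I=(Q,a)$ with $Q=(x_1,\ldots,x_d)$. We first check the hypothesis of Proposition~\ref{torsion}.

\begin{Proposition}\label{quadric}
If $\lambda(I^2/QI)=1$, then $\m I^2=\m QI$.
\end{Proposition}

\begin{proof}
Let $c\in\m I^2$. The hypothesis gives $c\in QI$, so $c=g(x_1,\ldots,x_d,a)$ for a quadratic form $g$ over $\RR$ with no term in the square of the last variable. If all the coefficients of $g$ lie in $\m$, then $c\in\m QI$, as required.

Suppose that some coefficient is a unit. Since $k$ is infinite, there are $b_1,\ldots,b_d\in\RR$ such that $g(b_1,\ldots,b_d,1)$ is a unit. Put
\[ Q'=(x_1-b_1a,\ldots,x_d-b_da). \]
Then $I=(Q',a)$ and $c\equiv g(b_1,\ldots,b_d,1)\,a^2$ modulo $Q'I$. Hence $I^2=Q'I+\m I^2$, and $I^2=Q'I$ by Nakayama's lemma. So $Q'$ is a minimal reduction with $\lambda(I^2/Q'I)=0$, which contradicts \eqref{valla}.
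\end{proof}

\begin{Theorem}\label{main}
Let $(\RR,\m)$ be a Cohen--Macaulay local ring with $\dim\RR=d\geq1$ and $\RR/\m$ infinite. Suppose that the $\m$-primary ideal $I$ is an almost complete intersection and has a minimal reduction $Q$ with $\lambda(I^2/QI)=1$. Then
\begin{enumerate}
\item[{\rm (1)}] $\F(I)$ is Cohen--Macaulay;
\item[{\rm (2)}] $f_0(I)=\red(I)+1=\rme_1(I)-\rme_0(I)+\lambda(\RR/I)+2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $z$ be the class of $a$ in $I/\m I$, so that $\F(I)=\A[z]$, and let $K$ be the field of fractions of $\A$. By Propositions~\ref{quadric} and~\ref{torsion}(2), $\F(I)$ embeds in the $K$-algebra $K\otimes_{\A}\F(I)$. Let $h\in K[Z]$ be the minimal polynomial of $z$ in this algebra, and write $\deg h=r+1$. Since $z$ is integral over $\A$, the monic polynomial $h$ divides a monic polynomial of $\A[Z]$. By Gauss's lemma, $h\in\A[Z]$. It follows that $1,z,\ldots,z^r$ generate $\F(I)$ over $\A$. They are linearly independent by the minimality of $h$, so
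\begin{equation}\label{basis}
\F(I)=\A\oplus\A z\oplus\cdots\oplus\A z^r.
\end{equation}
This proves (1), and shows that $f_0(I)=r+1$.

\medskip

The component of degree $n+1$ of $\F(I)/\A_+\F(I)$ is $I^{n+1}/(QI^n+\m I^{n+1})$. By \eqref{basis} it vanishes exactly when $n\geq r$, so Nakayama's lemma gives $\red_Q(I)=r=f_0(I)-1$. By \eqref{valla} this argument applies to every minimal reduction, and hence $\red(I)=r$.

\medskip

Finally, set $J=Q+\m I$ and $\ell=\lambda(\RR/I)$, so that $\lambda(\RR/J)=\ell+1$. Proposition~\ref{torsion}(1) gives
\[ \lambda(\RR/I^{n+1})=\lambda(\RR/JQ^n)-\dim_k[\F(I)/\A]_{n+1}. \]
The first term on the right is computed by Proposition~\ref{param}(1), and the second by \eqref{basis}. Summing over $n$, we get
\begin{align*}
\sum_{n\geq0}\lambda(\RR/I^{n+1})\,t^n
&=\frac{\rme_0(I)\,t}{(1-t)^{d+1}}+\frac{\ell+1}{(1-t)^d}-\frac{1+t+\cdots+t^{r-1}}{(1-t)^d}\\
&=\frac{\ell+(\rme_0(I)-\ell-1)\,t+t^r}{(1-t)^{d+1}}.
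\end{align*}
The coefficient $\rme_1(I)$ is the derivative of the last numerator at $t=1$. Thus $\rme_1(I)=\rme_0(I)-\ell-1+r$, which completes the proof of (2).
\end{proof}

\begin{Remark}
Torsion-freeness alone does not make the special fiber Cohen--Macaulay when $\nu(I)>d+1$. In \cite[Example 2.3]{CPV} one has $d=2$, $\nu(I)=4$ and $\m I=\m Q$, while $\F(I)$ has depth one.
\end{Remark}

\subsubsection*{The Sally module}
The basis \eqref{basis} also describes the Sally module $S_Q(I)=\bigoplus_{n\geq1}I^{n+1}/IQ^n$ of \cite{Vas}. From it one recovers the case of Theorem~\ref{depththm} that was the starting point in \cite{GGHV}. The depth count below is the usual one for Sally modules.

\begin{Corollary}\label{sally}
Under the hypotheses of Theorem~{\rm\ref{main}}, $S_Q(I)$ is a free $\A$-module of rank $\red(I)-1$, and $\depth\gr_I(\RR)\geq d-1$.
\end{Corollary}

\begin{proof}
Since $\m I^{n+1}\subset IQ^n$ for all $n\geq 0$, the module $S_Q(I)$ is $\F(I)/(\A+\A z)$ up to a shift of degrees. By \eqref{basis} it has the basis $z^2,\ldots,z^r$.

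We measure depths at the homogeneous maximal ideal of $\BB=\RR[Qt]$. As the Rees algebra of a regular sequence in a Cohen--Macaulay ring, $\BB$ is Cohen--Macaulay of dimension $d+1$. Also $\BB/I\BB=(\RR/I)[T_1,\ldots,T_d]$ has depth $d$, so $\depth I\BB\geq d+1$. Now consider the exact sequences
\begin{gather*}
0\rar I\BB\rar I\RR[It]\rar S_Q(I)\rar 0,\\
0\rar I\RR[It][-1]\rar \RR[It]\rar \RR\rar 0,\\
0\rar I\RR[It]\rar \RR[It]\rar \gr_I(\RR)\rar 0.
\end{gather*}
They give in turn $\depth I\RR[It]\geq d$, $\depth\RR[It]\geq d$ and $\depth\gr_I(\RR)\geq d-1$.
\end{proof}

\begin{Example}
A familiar family shows that every reduction number $r\geq2$ occurs in Theorem~\ref{main}. For $e\geq3$ let $\RR=k+y^ek[[y]]$, $I=(y^e,y^{e+1})$ and $Q=(y^e)$. Then $I^2/QI$ has length one, being spanned by $y^{2e+2}$, and $\F(I)=k[T,Z]/(Z^e)$. Here $\rme_0(I)=e$ and $\rme_1(I)=\lambda(\RR/I)=\red(I)=e-1$, so the three quantities in Theorem~\ref{main}(2) are all equal to $e$.
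\end{Example}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{CPV} A. Corso, C. Polini and W. V. Vasconcelos, Multiplicity of the special fiber of blowups, Math. Proc. Cambridge Philos. Soc. {\bf 140} (2006), 207--219. Numbering as in arXiv:math/0307037.

\bibitem{CPVP} A. Corso, C. Polini and M. Vaz Pinto, Sally modules and associated graded rings, Comm. Algebra {\bf 26} (1998), 2689--2708.

\bibitem{ES} P. Eakin and A. Sathaye, Prestable ideals, J. Algebra {\bf 41} (1976), 439--454.

\bibitem{GGHV} L. Ghezzi, S. Goto, J. Hong and W. V. Vasconcelos, Sally modules and reduction numbers of ideals, Nagoya Math. J. {\bf 226} (2017), 106--126. Numbering as in arXiv:1505.04687.

\bibitem{HK} W. J. Heinzer and M.-K. Kim, Properties of the fiber cone of ideals in local rings, Comm. Algebra {\bf 31} (2003), 3529--3546.

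\bibitem{JPV} A. V. Jayanthan, T. J. Puthenpurakal and J. K. Verma, On fiber cones of $\m$-primary ideals, Canad. J. Math. {\bf 59} (2007), 109--126.

\bibitem{Rossi} M. E. Rossi, A bound on the reduction number of a primary ideal, Proc. Amer. Math. Soc. {\bf 128} (2000), 1325--1332.

\bibitem{RV96} M. E. Rossi and G. Valla, A conjecture of J. Sally, Comm. Algebra {\bf 24} (1996), 4249--4261.

\bibitem{SH} I. Swanson and C. Huneke, {\em Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\bibitem{Valla} G. Valla, On form rings which are Cohen--Macaulay, J. Algebra {\bf 58} (1979), 247--250.

\bibitem{Vas} W. V. Vasconcelos, Hilbert functions, analytic spread, and Koszul homology, Contemp. Math. {\bf 159} (1994), 401--422.

\bibitem{Wang} H.-J. Wang, On Cohen--Macaulay local rings with embedding dimension $e+d-2$, J. Algebra {\bf 190} (1997), 226--240.

\end{thebibliography}

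\end{document}
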